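\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\TT}{\mathbf T^2}
\newcommand{\one}{\mathbf 1}
\newcommand{\OO}{\mathcal O}
\newcommand{\Nm}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\OPN}{\operatorname{Op}_N}

\begin{document}

\title[Hecke eigenfunctions at the Planck scale]
{Equidistribution at the Planck scale for Hecke eigenfunctions of
linear maps of the torus}
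\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurlberg and Rudnick proved that the Hecke eigenfunctions of a quantized
cat map become equidistributed when tested against smooth observables.
We show that their Husimi densities are bounded in $L^2$, uniformly over
all values $1/N$ of Planck's constant and all Hecke eigenfunctions.
Equidistribution therefore holds for every square-integrable observable,
and in particular on every Borel set.

We also find the rate. For $0\le s<2/3$, the distance in $H^{-s}$ from the
Husimi density to the uniform density has exact order $N^{-s/2}$, and the
bound $2/3$ cannot be increased. Every Hecke eigenfunction equidistributes
in almost all balls of radius $r$ as soon as $r\sqrt N\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Quantum unique ergodicity asks that the phase space distributions of all
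eigenstates of a chaotic system tend to Liouville measure. It is usually
formulated for a fixed smooth observable, and so says nothing about small
or irregular sets. The uncertainty principle, however, only forbids us to
resolve regions of area less than Planck's constant. One may therefore ask
whether equidistribution persists down to that scale, and whether it holds
for observables which are merely measurable.

Both questions are tied to the $L^4$ norms of the eigenstates. For the
modular surface, see the conditional results of Humphries \cite{Hu} and
Zenz \cite{Ze}. Here we answer them for quantized linear maps of the torus.

\subsection{Cat maps}
Let $A\in SL(2,\Z)$ be hyperbolic, with $A\equiv I\bmod 4$. In the
quantization of Hannay and Berry \cite{HB}, Planck's constant is $1/N$ and
the states are the elements of $\mathcal H_N=L^2(\Z/N\Z)$. Writing
$e(z)=e^{2\pi iz}$, one sets
$$
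T_N(n)\phi(Q)=e\Big(\frac{n_1n_2+2n_2Q}{2N}\Big)\phi(Q+n_1),\qquad
\OPN(f)=\sum_{n\in\Z^2}\widehat f(n)T_N(n).
$$
Eigenstates of the quantized map need not equidistribute \cite{FND}.
Kurlberg and Rudnick \cite{KR} constructed a commutative group of
symmetries of the quantized map, the Hecke operators. They proved that for
$f\in C^\infty(\TT)$, all normalized joint eigenfunctions $\phi$ satisfy
\begin{equation}\label{KRthm}
\langle\OPN(f)\phi,\phi\rangle=\int_{\TT}f+O_{f,\epsilon}(N^{-1/4+\epsilon}).
\end{equation}
For prime $N$ the exponent can be raised to $1/2$, by work of
Degli~Esposti, Graffi and Isola \cite{DEGI} and of Gurevich and Hadani
\cite{GH}, and this extends to square-free $N$. Kelmer \cite{Ke} analyzed
prime powers, and showed that the error can be $\gg N^{-1/3}$ when $N=p^3$.
On small scales, Han \cite{Han} proved that a full density subset of any
Hecke basis equidistributes in all balls of radius $N^{-\alpha}$,
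$\alpha<1/12$.

To treat rough observables one uses the {\em Husimi density}
$$
h_\phi(z)=\sum_{n\in\Z^2}e^{-\pi|n|^2/2N}
\langle T_N(n)\phi,\phi\rangle\,e(-n\cdot z),\qquad z\in\TT .
$$
This is a probability density, and $\int fh_\phi$ is the expectation value
of the anti-Wick quantization of $f$ (see \cite{BDB,NV}). It is the squared
length of the theta function which represents $\phi$, so $\|h_\phi\|_2^{1/2}$
is the $L^4$ norm of that function. Nonnenmacher and Voros \cite[\S3]{NV}
studied these norms numerically. They also raised the problems of
estimating the rate at which $h_\phi\to1$, and of finding stronger
topologies in which it converges.

\subsection{Results}
Our main result is the following.

\begin{thm}\label{main}
Let $A\equiv I\bmod4$ be hyperbolic. For all $N\ge1$ and all normalized
Hecke eigenfunctions $\phi\in\mathcal H_N$ we have
$\|h_\phi\|_{L^2}\ll_A1$. For every $f\in L^2(\TT)$,
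$$
\int_{\TT}fh_\phi\longrightarrow\int_{\TT}f\qquad\text{as }N\to\infty,
$$
uniformly in $\phi$. Moreover, for $0\le s<2/3$,
$$
\sup_{\|f\|_{H^s}\le1}\Big|\int_{\TT}fh_\phi-\int_{\TT}f\Big|
\asymp_{A,s}N^{-s/2}.
$$
\end{thm}

It rests on a bound for matrix elements which is uniform up to the Planck
frequency $\sqrt N$.

\begin{thm}\label{sumthm}
Let $0<\theta<2/3$. For all $N$, all normalized Hecke eigenfunctions $\phi$
and all $1\le R\le\sqrt N$,
$$
\sum_{0<|n|\le R}|\langle T_N(n)\phi,\phi\rangle|^2
\ll_{A,\theta}\Big(\frac{R^2}N\Big)^{\theta}.
$$
\end{thm}

\begin{cor}\label{cor}
Let $\phi$ and $\theta$ be as above, and put $\mu_\phi=h_\phi\,dz$.

i) For $0<r\le1/2$,
$$
\int_{\TT}\Big|\frac{\mu_\phi(B(z,r))}{\pi r^2}-1\Big|^2dz
\ll_{A,\theta}(Nr^2)^{-\theta}.
$$
The left side is $\gg_A1$ when $r\sqrt N$ is sufficiently small.

ii) $\mu_\phi(\Omega)=\operatorname{area}(\Omega)+O_A(N^{-1/4})$, uniformly
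over convex $\Omega\subset[0,1]^2$.

iii) In \eqref{KRthm} one may replace $1/4$ by $1/3$.
\end{cor}

\begin{remark}
By Kelmer's examples \cite[Theorem 2]{Ke}, Theorem~\ref{main} fails for
$s>2/3$ and Theorem~\ref{sumthm} fails for $\theta>2/3$. We make no claim at
the endpoint. Part (i) of the corollary covers every eigenfunction but only
almost every ball, whereas Han's result covers every ball but only almost
every eigenfunction.
\end{remark}

\begin{remark}
The essential point in Theorem~\ref{sumthm} is that no factor $N^\epsilon$
appears. For prime $N$, such a bound follows readily from \cite{GH}. For
general $N$, multiplying local bounds loses a constant at each prime factor,
and the joint eigenspaces have unbounded dimension. Any unbounded loss would
leave the case $f\in L^2$ open.
\end{remark}

The proof is an induction on the set of prime factors. Suppose that
$N=pN'$, and that the factor at $p$ of
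$|\langle T_N(n)\phi,\phi\rangle|^2$ is $O(1/p)$ for $p\nmid n$. Inserting
this bound leaves a sum of level $N'$ which extends beyond its own Planck
frequency. Poisson summation evaluates that sum as an explicit main term
plus a short sum of the same kind (Section~\ref{sec:back}). The short sum
comes with a negative power of $p$, and so the constants do not accumulate.

Two things complicate this scheme. At prime powers the local factor has
peaks along conics, which we locate in Section~\ref{sec:local} and count in
Section~\ref{sec:conics}. At split primes with trivial Hecke character there
is no saving at all, and we must show that there is no loss either. This is
done in Section~\ref{sec:ind}. Theorem~\ref{main} is deduced in
Section~\ref{sec:equi}.

Several ingredients are borrowed. The summation formula is a $p$-adic form
of the fundamental identity of Gabor analysis \cite{Ja}. The local analysis
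builds on \cite{Ke}, and is in the spirit of the $p$-adic microlocal
analysis of \cite{Ne}. The passage from an $L^4$ bound to $L^2$ observables
was used on flat tori by Hezari and Rivi\`ere \cite{HR}.

\section{Background on quantization}\label{sec:back}

From now on we fix $7/12\le\theta<2/3$; smaller values of $\theta$ follow
from these. Implied constants, and the letter $c\ge1$, depend only on $A$
and $\theta$.

\subsection{Hecke operators}
Let $\alpha$ be an eigenvalue of $A$, and put $K=\Q(\alpha)$ and
$\mathfrak O=\Z[\alpha]$. We write $\Nm$ and $\tr$ for the norm and trace of
$K$. As in \cite{KR}, we identify $\Z^2$ with an $\mathfrak O$-stable
lattice $I\subset K$. The Euclidean norm $|n|$ and the form
$\omega(m,n)=m_1n_2-m_2n_1$ then extend to $K$, and
$$
T_N(m)T_N(n)=e(\omega(m,n)/2N)\,T_N(m+n).
$$
The only property of a Hecke eigenfunction that we use is
\begin{equation}\label{hecke}
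\langle T_N(\beta n)\phi,\phi\rangle=\langle T_N(n)\phi,\phi\rangle
\quad\text{for }\beta\in1+4\mathfrak O,\ \ \Nm\beta\equiv1\bmod 2N .
\end{equation}

If $\fa$ is a fractional ideal of the maximal order and $0\ne n\in\fa$, then
\begin{equation}\label{round}
|n|^2\gg|\Nm n|\ge\Nm\fa\asymp\covol\fa .
\end{equation}
So $\fa$ has a basis of two vectors of length $\asymp(\covol\fa)^{1/2}$.

\subsection{The Heisenberg representation}
Let $K_p=K\otimes\Q_p$, with maximal order $\OO_p$. An {\em ideal} of $K_p$
is a set $\gamma\OO_p$ with $\gamma\in K_p^\times$. Put
$$
\CC_p=\{\beta\in1+4(\mathfrak O\otimes\Z_p):\Nm\beta=1\}.
$$
We denote by $e_p$ the character of $\Q_p/\Z_p$ which agrees with $e$ on
$\Z[1/p]$.

We recall some standard facts \cite{MVW}. For each nontrivial character
$\psi$ of $\Q_p$ there is a unique irreducible unitary family $W$ with
$$
W(m)W(n)=\psi(\omega(m,n)/2)\,W(m+n),\qquad m,n\in K_p .
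$$
Let $\mathcal S_p$ be its space of smooth vectors, and write
$$
F_{\phi,\phi'}(n)=\langle W(n)\phi,\phi'\rangle,\qquad F_\phi=F_{\phi,\phi}.
$$
These functions are locally constant and have compact support.
Annihilators $M^\perp$, and the self-dual measure $\vol$ on $K_p$, refer to
the pairing $\psi(\omega(m,n))$. The orthogonality relations, applied to
$F_{W(m)\phi}$ and $F_\phi$, give
\begin{equation}\label{selfdual}
\int|F_\phi(n)|^2\psi(\omega(n,m))\,dn=|F_\phi(m)|^2 .
\end{equation}

Call a lattice $M\subset K_p$ {\em isotropic} if $\psi(\omega(M,M)/2)=1$.
Then $W|_M$ is a representation. A vector is {\em supported on}
$\zeta+M^\perp$ if each $m\in M$ acts on it by $\psi(\omega(m,\zeta))$.
Such vectors form a space of dimension $1/\vol M$, which is irreducible
under $W(M^\perp)$. The operator $W(n)$ translates supports by $n$.

\begin{lem}\label{uncert}
Let $f,f'$ be unit vectors supported on cosets of $M^\perp$ and
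$M'^\perp$. Then $\langle f,f'\rangle=0$ unless the two cosets meet, and
always
$$|\langle f,f'\rangle|^2\le[M':M'\cap M^\perp]^{-1}.$$
\end{lem}
\begin{proof}
If the cosets are disjoint, then $M\cap M'$ acts on $f$ and $f'$ by
different characters. The vectors $W(m)f$, for $m\in M'/(M'\cap M^\perp)$,
are orthonormal, and their inner products with $f'$ all have the same
modulus. Now apply Bessel's inequality.
\end{proof}

For $\beta\in\CC_p$ there is a unitary $U(\beta)$, unique up to a scalar,
with $U(\beta)W(n)U(\beta)^{-1}=W(\beta n)$. Given a finite set $S$ of
primes and characters $\psi_p$ for $p\in S$, we form the tensor product of
these representations. We call $\phi\in\bigotimes_{p\in S}\mathcal S_p$ a
{\em Hecke vector} if $F_\phi$ is invariant under $\prod_{p\in S}\CC_p$.
Since $F_\phi$ determines $\phi$ up to a scalar, this means that $\phi$ is
an eigenvector of all the $U(\beta)$.

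\subsection{A family of sums}
A {\em system on $S$} consists of characters $\psi_p$ ($p\in S$), a unit
Hecke vector $\phi$, a fractional ideal $\fa$, and a number $X>0$. Put
$\Gamma=\fa\otimes\Z[1/p:p\in S]$ and $w(n)=e^{-\pi|n|^2/X}$, and define
$$
\Sigma=\sum_{0\ne n\in\Gamma}w(n)|F_\phi(n)|^2,\qquad
x=\frac X{\covol\fa\,\prod_{p\in S}\vol\fa_p}.
$$
The denominator of $x$ is the covolume of $\Gamma$ in
$\R^2\times\prod_{p\in S}K_p$. We say that $S$ {\em has constant $B$} if
$\Sigma\le Bx^\theta$ for every system on $S$ with $x\le1$. The empty set
has a constant, since there $\Sigma\ll x$ by \eqref{round}. We will prove:

\begin{thm}\label{general}
There is a number $B$, depending only on $A$ and $\theta$, such that every
finite set of primes has constant $B$.
\end{thm}

\begin{lem}\label{dual}
Every system satisfies $\Sigma\ge x-1$. If $S$ has constant $B$, then every
system on $S$ satisfies $\Sigma\le x+Bx^\theta$.
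\end{lem}
\begin{proof}
Write $\psi_p(r)=e_p(u_pr)$, and let $\fa^*$ be the dual of $\fa$ with
respect to $\omega$. Pair $\R^2\times\prod K_p$ with itself by
$e(-\omega)\prod\psi_p(\omega)$. The annihilator of $\Gamma$ then consists
of the points $(m,(m/u_p)_p)$ with $m\in\fa^*\otimes\Z[1/p:p\in S]$.

The Fourier transform of $w$ is $Xe^{-\pi X|m|^2}$. The family
$m\mapsto W(m/u_p)$ is the Heisenberg representation for the character
$e_p(r/u_p)$, and $\phi$ is a Hecke vector for it. Hence Poisson summation
and \eqref{selfdual} give
$$
1+\Sigma=x(1+\Sigma^*),
$$
where $\Sigma^*$ belongs to another system on $S$, with parameter $1/x$.
This proves the lower bound. For $x\ge1$ it also gives
$\Sigma\le x+Bx^{1-\theta}\le x+Bx^\theta$.
\end{proof}

We use this as follows. Take a system on $S$ and a subset $P\subset S$ such
that $S\setminus P$ has constant $B$. Let $v$ be a unit Hecke vector for
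$S\setminus P$, and let $\fb=\prod_{p\in P}\fb_p$ be a product of ideals,
of total volume $Y$. Then $\Gamma\cap\fb$ is the lattice of a system on
$S\setminus P$ with parameter $Yx$. Therefore
\begin{equation}\label{ideal}
\sum_{0\ne n\in\Gamma\cap\fb}w(n)|F_v(n)|^2\le Yx+B(Yx)^\theta,
\end{equation}
and the first term can be omitted when $Yx\le1$.

By polarization, a bound for a weighted sum of $|F_v|^2$, valid for all unit
vectors $v$ in a joint eigenspace, holds with an extra factor $4$ for
$|F_{v,v'}|^2$.

\section{Hecke eigenspaces at one prime}\label{sec:local}

Call $p$ {\em good} if $p\ge5$ and $p\nmid\tr(A)^2-4$, and {\em bad}
otherwise. A good prime is unramified, and $\CC_p$ is then the full norm
one group of $\OO_p$. Put $\kappa=0$ if $p$ is good and $\kappa=1$ if $p$ is
bad. There are finitely many bad primes, so $p^{O(\kappa)}\asymp1$.

In this section we fix $p$ and write $\OO=\OO_p$. Let $D$ be the
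discriminant of $K$ and $\delta=\sqrt D$. After absorbing a constant into
$\psi$, we may assume that $\omega(m,n)=(m\bar n-\bar mn)/\delta$. This form
is unimodular on $\OO$, and $\omega(\delta m,n)=\tr(m\bar n)$. We may also
{\em rescale}, that is, replace $W(n)$ by $W(\gamma n)$ and $\psi(r)$ by
$\psi(r\Nm\gamma)$. This preserves Hecke vectors, and permutes the ideals
without changing their volumes.

\subsection{The level}
A Hecke vector lies in a product $\bigotimes V_p$ of joint eigenspaces. We
attach to $V=V_p$ a {\em level} $q=p^k$, and rescale so that
$\ker\psi=q\Z_p$. Then $\OO^\perp=q\OO$ and $\vol\OO=q$.

{\em Suppose that $K_p$ is a field.} Replace $V$ by a finite-dimensional
subspace for which the Hecke vector still lies in the product. Let
$\mathfrak c$ be the largest ideal such that $W(\mathfrak c)$ fixes $V$
pointwise, and rescale so that $\mathfrak c^\perp=\OO$. Then
$\mathfrak c=p^k\OO$ for some $k\ge0$, and this defines the level.

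{\em Suppose that $K_p=\Q_p^2$.} Write $n=(n_1,n_2)$ in these coordinates.
Up to a unit inside $\psi$, we can realize $W$ on Schwartz functions on
$\Q_p$ by
$$
W(n)f(z)=\psi(n_2z+n_1n_2/2)f(z+n_1).
$$
The group $\CC_p\subset\Z_p^\times$ acts by dilations. For a character
$\chi\ne1$ of $\Z_p^\times$, let $f_{i,\chi}$ be the normalization of
$\chi(z/p^i)\one_{p^i\Z_p^\times}(z)$. Let $f_{i,1}$ be the normalization of
$\one_{p^i\Z_p}$. Then $V$ is spanned by the $f_{i,\chi}$, where $i\in\Z$
and $\chi$ runs over the extensions of a character of $\CC_p$. There are
$O(1)$ extensions, and only one if $p$ is good. The level is the largest of
their conductors.

The Fourier transform of $f_{i,\chi}$ is supported in $p^{-i}\Z_p$.
Comparing supports, and $L^1$ and $L^\infty$ norms, we find
\begin{equation}\label{crude}
|F_{f_{i,\chi},f_{j,\chi'}}|\ll p^{-|i-j|/2}\,\one_{\fa_{ij}},\qquad
\fa_{ij}=p^{\min(i,j)}\Z_p\times p^{-\max(i,j)}\Z_p .
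\end{equation}
The ideal $\fa_{ij}$ has volume $qp^{|i-j|}$.

Put $a=\lceil k/3\rceil$. For good $p$, let $k_0=1$. For bad $p$, choose
$k_0\ge2$ so that for all $k\ge k_0$ we have $2a+\ord2\le k$, and $\CC_p$
contains every norm one element of $1+p^a\OO$. We call $p$ {\em deep} if
$k\ge k_0$, and {\em shallow} otherwise.

If $p$ is deep and split, then all the $\chi$ have conductor $q$. So the
$f_{i,\chi}$ are orthonormal, and the Fourier transform of $f_{i,\chi}$ is
supported on $p^{-i}\Z_p^\times$. For $i\ne j$ it follows that
$F_{f_{i,\chi},f_{j,\chi'}}(n)$ vanishes unless
\begin{equation}\label{offsupp}
\ord n_1=\min(i,j),\qquad\ord n_2=-\max(i,j).
\end{equation}
On this set, Lemma~\ref{expsum2} in the appendix gives
\begin{equation}\label{off}
|F_{f_{i,\chi},f_{j,\chi'}}|^2\ll1/\vol\fa_{ij}.
\end{equation}

For a deep prime, a {\em block} is the space $V$ itself if $K_p$ is a
field. If $p$ splits, it is the span of the $f_{i,\chi}$ with $i$ fixed,
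after rescaling by $(p^i,p^{-i})$. In both cases $W(q\OO)$ fixes the block,
so its matrix coefficients are supported in $\OO$. When $k=1$ a block has
dimension one \cite[\S3]{Ke}.

\subsection{Wave packets}
Consider a block with $k\ge2$. The lattice $L=p^{k-a}\OO$ is isotropic, and
$L^\perp=p^a\OO$. Call the cosets of $L^\perp$ {\em cells}. Each $\phi$ in
the block is an orthogonal sum of vectors $\phi_\xi$, supported on cells
$\xi+p^a\OO$ with $\xi\in\OO$. Put
$$
M_\xi=L+2p^a\Z_p\,\delta\xi .
$$
This lattice is also isotropic.

\begin{lem}\label{packets}
There is $t\in\Z_p^\times$, depending only on the block, with the following
property. Each nonzero $\phi_\xi$ is supported on one coset of
$M_\xi^\perp$, which we call its {\em box}, and every $\zeta$ in the box
satisfies
$$2\Nm\zeta\equiv2t\bmod p^{k-a}.$$
Moreover $\|\phi_\xi\|^2\ll p^{-a}\|\phi\|^2$, and the block has dimension
$O(1)$. If $p$ is good, the dimension is one and the cells which occur form
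a single $\CC_p$-orbit.
\end{lem}
\begin{proof}
For $s\in p^a\Z_p$ let $\beta=(1+s\delta)/(1-s\delta)\in\CC_p$. Since
$3a\ge k$, we have $\beta n-n\in2L$ for $n\in L^\perp$. So on the space of
$L$-fixed vectors, $U(\beta)$ commutes with $W(L^\perp)$, and is a scalar
$\chi_0(s)$.

Write $\phi_\xi=W(\xi)v$, with $v$ fixed by $L$. We have
$$
\beta\xi-\xi\in2s\delta\xi+2L,\qquad
\omega(\xi,\beta\xi)=-4s\Nm\xi/(1-Ds^2),
$$
and hence
$$
U(\beta)\phi_\xi=\chi_0(s)W(\beta\xi)v
=\chi_0(s)\,\psi(2s\Nm\xi)\,W(\xi)W(2s\delta\xi)v .
$$
As $\beta$ preserves the cells, the left side equals $\chi(s)\phi_\xi$,
where $\chi(s)$ is the eigenvalue on the block. Now
$s\mapsto W(2s\delta\xi)$ is a homomorphism. So $\chi/\chi_0$ is a character
of $p^a\Z_p$, say $\psi(2st)$, and $t$ does not depend on $\phi$ or $\xi$.
Commuting $W(2s\delta\xi)$ past $W(\xi)$, we obtain
$$
W(2s\delta\xi)\phi_\xi=\psi\big(2s(t+\Nm\xi)\big)\phi_\xi .
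$$
Thus $\phi_\xi$ is supported on one coset of $M_\xi^\perp$. Its points
$\zeta$ satisfy $\zeta\equiv\xi\bmod p^a$ and
$2\tr(\xi\bar\zeta)\equiv2(t+\Nm\xi)\bmod p^{k-a}$. The stated congruence
follows, because
$\Nm\zeta=\Nm(\zeta-\xi)+\tr(\xi\bar\zeta)-\Nm\xi$ and $2a\ge k-a$. In
particular $\Nm\xi\equiv t\bmod p^a$.

At least one cell which occurs consists of units. For a field this follows
from the maximality of $\mathfrak c$, and in the split case from the
supports of $f_{i,\chi}$ and its Fourier transform. So $t$ is a unit, and
so is every $\xi$ which occurs.

The norm $\|\phi_\xi\|$ is constant along $\CC_p$-orbits of cells, and each
orbit has $\gg p^a$ elements. The cells with $\Nm\xi\equiv t$ form
$p^{O(\kappa)}$ orbits, and $\vol M_\xi=p^{O(\kappa)}$. Since $\phi$ is
determined by one component in each orbit, the remaining claims follow.
\end{proof}

\subsection{Matrix coefficients}
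We need two elementary facts about conics. Let $\ord t'=O(\kappa)$. The
gradient of $\Nm$ has order $O(\kappa)$ along $\Nm\xi=t'$. So by Hensel's
lemma, for $0\le h\le l$,
\begin{equation}\label{hensel}
\#\{\xi\bmod p^l:\ \Nm\xi\equiv t'\bmod p^l,\ \xi\equiv\xi_0\bmod p^h\}
\ll p^{l-h}.
\end{equation}

Next let $m\in\OO\setminus p\OO$, and write $\delta m=p^{O(\kappa)}m'$ with
$m'\in\OO\setminus p\OO$. Suppose that $\eta\in\OO$ and $\Delta\in\Z_p$
satisfy
\begin{equation}\label{line}
\tr(\eta\bar m)\equiv0,\qquad\Nm\eta\equiv\Delta\pmod{p^h}.
\end{equation}
Since $\omega$ is unimodular, there is $u\in\Z_p$ with
\begin{equation}\label{line2}
\eta\equiv um',\qquad u^2\Nm m'\equiv\Delta\pmod{p^{h'}},\qquad
h'=h-O(\kappa).
\end{equation}
In particular, if $\ord\Delta=O(\kappa)$, then the solutions of
\eqref{line} lie in $O(1)$ classes modulo $p^h$.

\begin{prop}\label{coeff}
Let $\phi,\phi'$ be unit vectors in a block. Put $Z_0=\OO$ and
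$Z_j=\{n\in\OO:\Nm n\equiv4t\bmod p^{2j}\}$. Then
$|F_{\phi,\phi'}|^2\ll g$, where
\begin{equation}\label{g}
g=\sum_{0\le j\le k/3}\frac{p^j}q\one_{Z_j}
+\sum_{b=0}^k\frac{p^b}q\one_{p^b\OO}
+\sum_{b=0}^{k-a}p^{-\max(1,\,2(k-a-b))}\one_{p^b\OO}.
\end{equation}
\end{prop}
\begin{proof}
Write $F=F_{\phi,\phi'}$. If $n\in q\OO$, the bound is trivial. Otherwise
let $n=p^bm$ with $m\in\OO\setminus p\OO$ and $0\le b<k$, and put $h=k-a-b$.
If $p$ is good and $h\le0$, use Lemma~\ref{expsum1}(i). If $p$ is bad and
$h$ is bounded above, use $|F|\le1$. So we may assume that $k\ge2$ and
$h\ge1$, and that $h$ is large if $p$ is bad.

Expand $F(n)=\sum\langle W(n)\phi_\xi,\phi'_{\xi'}\rangle$, where
$\xi'\equiv\xi+n\bmod p^a$. By Lemma~\ref{uncert}, a term vanishes unless
some $\zeta$ in the box of $\phi_\xi$ has $\zeta+n$ in the box of
$\phi'_{\xi'}$. In that case we claim that
\begin{equation}\label{pair}
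|\langle W(n)\phi_\xi,\phi'_{\xi'}\rangle|\ll
\min\big(p^{-a},\ q^{-1/2}p^{\nu/2}\big),\qquad\nu=\ord\omega(\zeta,n).
\end{equation}
The first bound follows from Lemma~\ref{packets}, and it implies the second
if $\nu\ge a$. If $\nu<a$, then $\ord\omega(\xi,\xi')=\nu$. Pairing
$2p^a\delta\xi$ with $2p^a\delta\xi'$ shows that the index in
Lemma~\ref{uncert} is $\gg p^{k-2a-\nu}$, which proves the claim.

Put $\eta=2\zeta+n$ and $\Delta=4t-\Nm n$. We have
$$
\tr(\eta\bar n)=2\Nm(\zeta+n)-2\Nm\zeta,\qquad
\Nm\eta+\Nm n=2\Nm(\zeta+n)+2\Nm\zeta .
$$
So \eqref{line} holds by Lemma~\ref{packets}, and hence so does
\eqref{line2}. We compute $\nu$ from
$$
2\omega(\zeta,n)=p^b\omega(\eta,m),\qquad
\omega(\eta,m)\equiv u\,\omega(m',m)\bmod p^{h'},\qquad
\omega(\delta m,m)=2\Nm m .
$$

{\em First case: $\ord\Nm n>\ord4$.} Then $\Delta$ has order $O(\kappa)$.
By \eqref{line2}, so do $u$ and $\Nm m$, and thus $\nu=b+O(\kappa)$. The
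points $\zeta$ lie in $O(1)$ classes modulo $p^h$. If $h\ge a$, there are
$O(1)$ cells, and $|F(n)|^2\ll p^b/q$. If $h<a$, there are $O(p^{a-h})$
cells by \eqref{hensel}, and $|F(n)|^2\ll p^{-2h}$.

{\em Second case: $\ord\Nm n\le\ord4$ and $\ord\Delta<h'$.} Now $b$ and
$\ord\Nm m$ are $O(\kappa)$. Let $j=\lfloor\frac12\ord\Delta\rfloor$, so
that $j\le k/3$ and $n\in Z_j$. Both $\ord u$ and $\nu$ equal
$j+O(\kappa)$, and $u$ lies in $O(1)$ classes modulo $p^{h-j}$. Since
$k-a\ge2a-2$, we have
$$h-j\ge\lfloor h/2\rfloor+1-O(\kappa)\ge a-O(\kappa).$$
So there are $O(1)$ cells, and $|F(n)|^2\ll p^j/q$.

{\em Third case: $\ord\Nm n\le\ord4$ and $\ord\Delta\ge h'$.} Let
$r=\lfloor k/3\rfloor$. Then $n\in Z_{r-O(\kappa)}$, and it suffices to show
that $|F(n)|^2\ll p^r/q$. If $p$ is good and $k=3r+1$, this is
Lemma~\ref{expsum1}(ii). Otherwise
$\ord u\ge\lceil h/2\rceil-O(\kappa)\ge a-O(\kappa)$. So there are $O(1)$
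cells, and $|F(n)|^2\ll p^{-2a}\le p^r/q$.
\end{proof}

\subsection{Reduction to a counting problem}
By a {\em conic} we mean a set
$$
Z=\gamma\,\{n\in\OO:\Nm n\equiv t'\bmod p^{2j}\},\qquad
\gamma\in K_p^\times,\quad j\ge0,\quad 0\le\ord t'\le\ord4 .
$$
Its parameters are $Y=\vol(\gamma\OO)$ and $J=p^j$. Ideals are the conics
with $J=1$.

Let $\mathcal G_p$ consist of the functions \eqref{g} for the various
blocks, with the rescaling undone, together with the functions
$\one_{\fa_{ij}}/\vol\fa_{ij}$, $i\ne j$, if $p$ splits.

\begin{lem}\label{moments}
Each $g\in\mathcal G_p$ is a sum $\sum\lambda\one_Z$ over conics, with
$\lambda>0$, such that
$$
\sum\lambda\frac Y{J^2}\ll1,\qquad
\sum\lambda Y^{1/4}J^{3/4}\ll q^{-1/12},\qquad
\sum\lambda Y^\sigma\ll q^{\sigma-2/3}
$$
for $7/12\le\sigma\le2/3$.
\end{lem}
\begin{proof}
For $\one_{\fa_{ij}}/\vol\fa_{ij}$ this is clear, as $Y\ge q$. In the first
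sum of \eqref{g} we have $Y=q$, $\lambda=J/q$ and $J\le q^{1/3}$. The three
bounds then follow by summing geometric series.

In the other two sums $J=1$ and $Y=qp^{-2b}$. It suffices to show that
$\sum\lambda Y\ll1$, and that $\sum\lambda Y^\sigma\ll q^{-1/12}$ for
$1/4\le\sigma\le2/3$. The second sum contributes $\sum p^{-b}$ and at most
$(k+1)q^{-1/4}$, respectively. The third contributes
$p^{2a-k}(p^{-1}+k-a)$ and $O(p^{(2a-k)\sigma-2/3})$. These are acceptable
for $k\ge2$, since then $2a-k\le\min(0,(4-k)/3)$. For $k=1$ the third sum is
the single term $\lambda=1/p$, $Y=p$, which is also acceptable.
\end{proof}

\begin{prop}\label{reduce}
Let $p\in S$ be deep, and put $V'=\bigotimes_{p'\ne p}V_{p'}$. For any unit
vector $\phi\in V_p\otimes V'$ and any weight $\mu\ge0$ on $\Gamma$,
$$
\sum_n\mu(n)|F_\phi(n)|^2\ll\sup_{g,v}\sum_n\mu(n)g(n)|F_v(n)|^2 ,
$$
where $g\in\mathcal G_p$ and $v$ runs over the unit vectors of $V'$.
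\end{prop}
\begin{proof}
If $K_p$ is a field, expand $\phi$ in an orthonormal basis of $V_p$, which
has $O(1)$ elements. Then apply Proposition~\ref{coeff} and polarization.

If $p$ splits, write $\phi=\sum f_{i,\chi}\otimes v_{i,\chi}$, so that
$\sum\|v_{i,\chi}\|^2=1$. There are $O(1)$ pairs $\chi,\chi'$, and we may
fix one. Let
$$G_{ij}=F_{f_{i,\chi},f_{j,\chi'}}F_{v_{i,\chi},v_{j,\chi'}},$$
and denote the supremum in the statement by $E^2$. By
Proposition~\ref{coeff} and \eqref{off}, the norm of $G_{ij}$ in
$\ell^2(\mu)$ is $\ll E\|v_{i,\chi}\|\|v_{j,\chi'}\|$. For $\sum_iG_{ii}$
we use the triangle and Cauchy--Schwarz inequalities. By \eqref{offsupp},
the $G_{ij}$ with $i<j$ have disjoint supports, so the squares of their
norms add. The same holds for $i>j$.
\end{proof}

\section{Counting on conics}\label{sec:conics}

Take a system on $S$ and a subset $P\subset S$. Let $Z=\prod_{p\in P}Z_p$
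be a product of conics, let $Y$ and $J$ be the products of their parameters,
and put $y=Yx$. For a unit Hecke vector $v$ for $S\setminus P$, set
$$
\Sigma_Z=\sum_{0\ne n\in\Gamma\cap Z}w(n)|F_v(n)|^2 .
$$

\begin{lem}\label{conics}
If $S\setminus P$ has constant $B$, then
\begin{equation}\label{c1}
\Sigma_Z\le c^{|P|}\big(y/J^2+\min(y,J)+By^\theta\big).
\end{equation}
If $P=S$, then
\begin{equation}\label{c2}
\Sigma_Z\ll c^{|P|}\big(y/J^2+y^{2/3}\big).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{ideal}, $\Sigma_Z\le y+By^\theta$. For a second bound we cover
each conic by tangent boxes. Take $\gamma=1$ to simplify the notation. Let
$\xi\in Z_p$ run over representatives of the $O(p^j)$ classes modulo $p^j$
which meet $Z_p$, and put
$$
\Lambda_\xi=\{m\in p^j\OO_p:\tr(m\bar\xi)\equiv0\bmod p^{2j}\}.
$$
Since $\Nm(\xi+m)=\Nm\xi+\tr(m\bar\xi)+\Nm m$, the cosets $\xi+\Lambda_\xi$
cover $Z_p$. Suppose that $m\in\Lambda_\xi$ is exactly divisible by
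$p^{j+l}$, with $l<j$. Then $\xi$ solves a system \eqref{line} modulo
$p^{j-l}$. By \eqref{line2} and \eqref{hensel}, there are $O(p^l)$ such
$\xi$. Therefore
\begin{equation}\label{overlap}
\sum_\xi\one_{\Lambda_\xi}\ll\sum_{l=0}^jp^l\,\one_{p^{j+l}\OO_p}.
\end{equation}

The function $|F_v|^2$ is a diagonal coefficient of $W\otimes\overline W$,
which is an ordinary representation. So $w|F_v|^2$ is nonnegative and
positive definite on $\Gamma$. It is summable on $\Gamma\cap\fb$ for each
product of ideals $\fb$, and has nonnegative Fourier transform there.
Expanding the indicator of a coset in characters, we see that its sum over a
coset of $\Gamma\cap\prod_p\Lambda_{\xi_p}$ is at most its sum over that
subgroup.

In each subgroup the point $n=0$ contributes $1$. We bound the other points
by \eqref{overlap} and \eqref{ideal}, and obtain
$$
\Sigma_Z\le c^{|P|}\Big(J+\sum_{d\mid J}d\,\Big(\frac y{(Jd)^2}
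+\frac{By^\theta}{(Jd)^{2\theta}}\Big)\Big).
$$
As $2\theta\ge1$ and $\sum_{d\mid J}1/d\le2^{|P|}$, the two bounds together
give \eqref{c1}.

Now let $P=S$. If $y\ge J^2$, then \eqref{c2} follows from \eqref{c1}. So
suppose that $y<J^2$. The points $n$ lie in a fractional ideal $\fb$ of
covolume $X/y$, and the integer $\Nm n/\Nm\fb$ lies in a fixed class modulo
$J^2$. On the disc $|n|^2\le hX$, $h\ge1$, this integer is $O(hy)$, so it
takes $O(h)$ values.

By \eqref{round}, the disc contains no nonzero point of $\fb$ unless
$hy\gg1$, and then its points lie on $O(\sqrt{hy})$ lines. Each line meets
a hyperbola $\Nm n=\mathrm{const}\neq0$ at most twice. Hence the disc
contains $O(h(hy)^{2/3})$ of our points. Summing against $w$ gives
\eqref{c2}.
\end{proof}

\section{The induction}\label{sec:ind}

Throughout this section we consider a system on $S\ne\emptyset$ with
$x\le1$. We assume that all proper subsets of $S$ have constant $B\ge1$.

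\subsection{Deep primes}

\begin{prop}\label{deep}
There is $B_1=B_1(A,\theta)$ such that, if every $p\in S$ is deep, then
$\Sigma\le(B_1+B/2)x^\theta$.
\end{prop}
\begin{proof}
Put $\theta'=2/3-\theta$ and $\epsilon=\theta'/12$, and let $H$ be a large
constant. For $P\subset S$, let $q_P$ be the product of the levels at the
primes of $P$. If $q_S\ge Hx^{-12}$, choose a minimal $P$ with
$q_P\ge Hx^{-12}$. Otherwise take $P=S$. In either case
$(|P|-1)!\le Hx^{-12}$, and so
\begin{equation}\label{loss}
c^{|P|}\ll(Hx^{-12})^\epsilon=H^\epsilon x^{-\theta'},
\end{equation}
with an implied constant independent of $H$.

Apply Proposition~\ref{reduce} at each prime of $P$ in turn. This bounds
$\Sigma$ by $c^{|P|}\sup\sum\lambda\Sigma_Z$, where the sum is the expansion
of a product $\prod_{p\in P}g_p$ with $g_p\in\mathcal G_p$.

Suppose that $q_P\ge Hx^{-12}$. We use \eqref{c1}, the inequality
$\min(y,J)\le Y^{1/4}J^{3/4}$, and Lemma~\ref{moments}. They give
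$$
\Sigma\le c^{|P|}\big(x+q_P^{-1/12}+Bq_P^{-\theta'}x^\theta\big).
$$
Here $q_P^{-1/12}\le x$, and $c^{|P|}\ll q_P^\epsilon$ by \eqref{loss}.
Hence
$$\Sigma\ll(H^\epsilon+BH^{-\theta'/2})x^\theta.$$
Fix $H$ so large that the coefficient of $B$ is at most $1/2$.

In the remaining case $P=S$. Then \eqref{c2}, Lemma~\ref{moments} and
\eqref{loss} give $\Sigma\ll c^{|P|}x^{2/3}\ll H^\epsilon x^\theta$.
\end{proof}

\subsection{Shallow primes}

\begin{prop}\label{shallow}
If some $p\in S$ is shallow, then $\Sigma\le cBx^\theta$. There is
$p_0=p_0(A,\theta)$ such that $\Sigma\le Bx^\theta$ if in addition
$p\ge p_0$ and $B\ge p_0$.
\end{prop}
\begin{proof}
Write $\phi\in V_p\otimes V'$, and introduce the norm
$$
\|F\|_w^2=\frac1{Bx^\theta}\sum_{0\ne n\in\Gamma}w(n)|F(n)|^2 .
$$
Let $\fb\subset K_p$ be an ideal of volume $Y$, and let $v,v'\in V'$ be unit
vectors. By \eqref{ideal},
\begin{equation}\label{w}
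\|\one_\fb F_{v,v'}\|_w^2\le4(Y/B+Y^\theta),\qquad
\|\one_\fb F_v\|_w^2\le Y^\theta\quad\text{if }Y\le1 .
\end{equation}
The level $q$ at $p$ is $O(1)$, and $q=1$ if $p$ is good.

If $K_p$ is a field, then $\dim V_p\le q$, and the matrix coefficients of
$V_p$ are supported in an ideal of volume $q$. Both assertions then follow
from \eqref{w}. So let $p$ be split.

{\em An approximate diagonalization.} Fix $\chi$ and $\chi'$, and consider
$$
\phi_1=\sum_if_{i,\chi}\otimes v_i,\qquad
\phi_2=\sum_jf_{j,\chi'}\otimes v'_j .
$$
The Gram matrix of the $f_{i,\chi}$ is either the identity or
$(p^{-|i-j|/2})$. Its spectrum is bounded above and below, and is
$1+O(p^{-1/2})$. So
\begin{equation}\label{gram}
\sum\|v_i\|^2\asymp\|\phi_1\|^2,\qquad
\sum\|v_i\|^2=(1+O(p^{-1/2}))\|\phi_1\|^2 ,
\end{equation}
and similarly for $\phi_2$.

We have $F_{\phi_1,\phi_2}=\sum G_{ij}$, with
$G_{ij}=F_{f_{i,\chi},f_{j,\chi'}}F_{v_i,v'_j}$. Take $i\le j$ and
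$i'\le j'$, and put
$$d=(j-i)+(j'-i'),\qquad\ell=|i-i'|+|j-j'|.$$
The ideal $\fa_{ij}\cap\fa_{i'j'}$ has volume $qp^{(d-\ell)/2}$. By
\eqref{crude}, \eqref{w} and Cauchy--Schwarz,
$$
|\langle G_{ij},G_{i'j'}\rangle_w|\ll(B^{-1}+p^{-d/6})\,p^{-\ell/4}\,
\|v_i\|\|v'_j\|\|v_{i'}\|\|v'_{j'}\| .
$$
The same holds when $i\ge j$ and $i'\ge j'$. The kernel $p^{-\ell/4}$ is
summable, so Schur's test gives
$\|F_{\phi_1,\phi_2}\|_w\ll\|\phi_1\|\|\phi_2\|$. Summing over the $O(1)$
pairs $\chi,\chi'$ proves the first assertion.

Now let $p$ be good. Then $\chi=1$, and we write $f_i=f_{i,1}$. The vector
$f_i$ is fixed by $W(\fa_{ii})$, and $F_{f_i}=\one_{\fa_{ii}}$. We use
$o(\cdot)$ for uniform estimates as $\min(p,B)\to\infty$. Off the diagonal
we have $d\ge2$, so Schur's test gives
\begin{equation}\label{diag}
\Big\|F_{\phi_1,\phi_2}-\sum_i\one_{\fa_{ii}}F_{v_i,v'_i}\Big\|_w
=o(\|\phi_1\|\|\phi_2\|).
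\end{equation}
Distinct diagonal terms have $\ell\ge2$. With the second bound in
\eqref{w}, this gives
\begin{equation}\label{four}
\|F_{\phi_1}\|_w\le\Big(\sum_i\|v_i\|^4\Big)^{1/2}+o(\|\phi_1\|^2).
\end{equation}

{\em Removing the error term.} Take $\phi_1=\phi$. If all
$\|v_i\|\le0.9$, then $\|F_\phi\|_w\le0.9+o(1)$ by \eqref{four} and
\eqref{gram}, and we are done. Otherwise we may assume that $\|v_0\|>0.9$.
Decompose orthogonally
$$
\phi=\phi_0+\phi_\perp,\qquad\phi_0=f_0\otimes v,\qquad
\phi_\perp=\sum_if_i\otimes u_i\perp f_0\otimes V',
$$
and put $\tau=\|\phi_\perp\|$. Then $v=\sum p^{-|i|/2}v_i$, so
$\tau^2=1-\|v\|^2\le1/4$ for large $p$. Also $\sum p^{-|i|/2}u_i=0$, so
$\|u_0\|=o(\tau)$.

On $\fa_{00}$ the cross terms $F_{\phi_0,\phi_\perp}$ and
$F_{\phi_\perp,\phi_0}$ vanish identically, because $W(\fa_{00})$ fixes
$f_0$. By \eqref{diag} and \eqref{w},
$$
\|\one_{\fa_{00}}F_{\phi_\perp}\|_w\le\|u_0\|^2
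+\sum_{i\ne0}p^{-\theta|i|/2}\|u_i\|^2+o(\tau^2)=o(\tau^2).
$$
Hence the restriction of $F_\phi$ to $\fa_{00}$ has norm at most
$1-\tau^2+o(\tau^2)$.

Outside $\fa_{00}$, the function $F_{\phi_0}$ vanishes. The cross terms have
norm $o(\tau)$ by \eqref{diag}, since $\|u_0\|=o(\tau)$. By \eqref{four},
$\|F_{\phi_\perp}\|_w\le(1+o(1))\tau^2$. Adding the two regions, we get
$$
\|F_\phi\|_w^2\le(1-\tau^2+o(\tau^2))^2+(\tau^2+o(\tau))^2
=1-2\tau^2+2\tau^4+o(\tau^2).
$$
This is at most $1$ once $p$ and $B$ are large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{general}}
Choose $B_0\ge\max(2B_1,p_0)$ such that the empty set has constant $B_0$.
By Propositions~\ref{deep} and \ref{shallow} and induction on $|S|$, every
$S$ has constant
$$B_0\,c^{\#\{p\in S:\ p<p_0\}}\le B_0\,c^{p_0}.\qquad\qed$$

\section{Equidistribution of Hecke eigenfunctions}\label{sec:equi}

\subsection{Proof of Theorem~\ref{sumthm}}
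Let $\fa$ be the fractional ideal generated by $I$, and let $S$ consist of
the primes dividing $2N[\fa:I]$. Take $\psi_p(r)=e_p(r/N)$. Since $T_N$ has
period $2N$, it extends to $I_S=\prod_{p\in S}I\otimes\Z_p$, where it
satisfies the same relation as $W$. We have $I_S^\perp=NI_S$, and so
$\vol I_S=N$.

Induce $T_N$ from $I_S$ to $\prod_{p\in S}K_p$. The representation $T_N$ is
irreducible \cite{KR}. The subgroup $NI_S$ acts in it by scalars, and
conjugation by any $n\notin I_S$ changes these scalars. So the induced
representation is irreducible, and is therefore $W$.

A Hecke eigenfunction $\phi$ thus becomes a smooth vector, with
$F_\phi(n)=\langle T_N(n)\phi,\phi\rangle$ on $I_S$ and $F_\phi=0$
elsewhere. It is a Hecke vector by \eqref{hecke}. Moreover
$\Gamma\cap I_S=I$ and $x=X/N$. Write
$\rho(n)=|\langle T_N(n)\phi,\phi\rangle|^2$. Theorem~\ref{general} and
Lemma~\ref{dual} give, for all $X>0$,
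\begin{equation}\label{gauss}
\frac XN-1\le\sum_{0\ne n\in\Z^2}e^{-\pi|n|^2/X}\rho(n)
\le\frac XN+O\Big(\Big(\frac XN\Big)^\theta\Big).
\end{equation}
Taking $X=R^2$, we obtain for all $R\ge1$
\begin{equation}\label{sharp}
\sum_{0<|n|\le R}\rho(n)\ll(R^2/N)^\theta+R^2/N .\qquad\qed
\end{equation}

\subsection{Proof of Theorem~\ref{main}}
We have $|\widehat h_\phi(n)|^2=e^{-\pi|n|^2/N}\rho(n)$. So \eqref{sharp}
gives
\begin{equation}\label{dyadic}
\sum_{R/2<|n|\le R}|\widehat h_\phi(n)|^2\ll(R^2/N)^\theta e^{-R^2/2N}.
\end{equation}
For a lower bound, take $X=2N$ in \eqref{gauss}, so that the sum there is at
least $1$. By \eqref{sharp}, the terms with $|n|>c\sqrt N$ contribute at
most $1/2$ if $c$ is large. Hence
\begin{equation}\label{lower}
\sum_{0<|n|\le c\sqrt N}|\widehat h_\phi(n)|^2\gg1 .
\end{equation}

The square of the supremum in the theorem is
$\sum_{n\ne0}(1+|n|^2)^{-s}|\widehat h_\phi(n)|^2$. Choose $\theta>s$ and
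sum \eqref{dyadic} over powers of two. This shows that the sum is
$\ll N^{-s}$, and by \eqref{lower} it is $\gg N^{-s}$.

The case $s=0$ gives $\|h_\phi\|_2\ll1$. The case $s=1/2$ gives convergence
for trigonometric polynomials. These are dense in $L^2$, so the uniform
bound on $\|h_\phi\|_2$ extends the convergence to all $f\in L^2$. \qed

\subsection{Proof of Corollary~\ref{cor}}
The normalized indicator of a ball of radius $r$ has Fourier coefficients
$\ll\min(1,(r|n|)^{-3/2})$, and they are at least $1/2$ when $r|n|$ is
small. So (i) follows from Parseval's identity, \eqref{dyadic} and
\eqref{lower}.

For convex $\Omega$ we have
$\|\one_\Omega(\cdot+z)-\one_\Omega\|_2^2\ll|z|$. Hence
$\sum_{R/2<|n|\le R}|\widehat{\one}_\Omega(n)|^2\ll1/R$. By
Cauchy--Schwarz and \eqref{dyadic}, the error in (ii) is
$$
\ll\sum_{R=2^j}R^{-1/2}(R^2/N)^{\theta/2}e^{-R^2/4N}\ll N^{-1/4},
$$
since $\theta>1/2$.

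Finally, \eqref{sharp} gives
$|\langle T_N(n)\phi,\phi\rangle|\ll|n|N^{-\theta/2}$ for $n\ne0$. Summing
against $\widehat f(n)$ proves (iii). \qed

\appendix
\section{Two estimates for exponential sums}

\begin{lem}\label{expsum1}
Let $p$ be good, and let $\phi$ be a unit vector in a block of level
$q=p^k$.

i) If $n\in p^{k-a}\OO\setminus q\OO$, then $|F_\phi(n)|^2\ll1/p$.

ii) If $k=3r+1$ with $r\ge1$, and $n\in\OO^\times$, then
$|F_\phi(n)|^2\ll p^r/q$.
\end{lem}
\begin{proof}
The norm maps $\OO^\times$ onto $\Z_p^\times$. So after rescaling by a unit,
$\phi$ is a Hecke eigenfunction in $\mathcal H_q$. Its character has
multiplicity one there \cite[\S3]{Ke}. For such eigenfunctions and
$n\in\OO^\times$, Kelmer's formula \cite[Theorem 1]{Ke} states that
$$
|F_\phi(n)|=\frac{|E|}{(p\pm1)p^{k-1}},\qquad
E=\sum_{\substack{z\bmod q\\Dz^2\not\equiv1\bmod p}}
e\Big(\frac{\nu z}q\Big)\chi\Big(\frac{\delta z+1}{\delta z-1}\Big).
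$$
Here $\nu$ is a unit and $\chi$ is a character of the norm one group modulo
$q$.

(i) Let $k=1$. If $n$ is a unit, then $E\ll\sqrt p$ by Weil's bound; this is
the estimate of \cite{DEGI,GH}. If $n$ is not a unit, then $p$ splits, and
the explicit model gives $|F_\phi(n)|=1/(p-1)$.

Let $k\ge2$. Then $n\in L$ acts on $\phi_\xi$ by $\psi(\omega(n,\xi))$. By
Lemma~\ref{packets}, $F_\phi(n)$ is the average of a primitive additive
character modulo $p^l$ over the conic $\Nm\xi\equiv t$, for some $l\ge1$.
For $l=1$ this is a normalized Kloosterman sum, up to sign, and is
$O(p^{-1/2})$. For $l\ge2$, only the classes modulo $p$ where the phase is
stationary contribute. There are at most two, so the average is $O(1/p)$.

(ii) We must show that $E\ll p^{k-r-1/2}$. On $1+p\OO$ we can write
$\chi(\beta)=e_p(\gamma\log\beta/\delta q)$ with $\gamma\in\Z_p$. So on each
class modulo $p$, the summand is a constant times $e_p(f(z)/q)$, where
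$$f'(z)=\nu-2\gamma/(Dz^2-1).$$
If $p\mid\gamma$, then $f'$ is a unit and $E=0$. Otherwise $f'(z)$ is a unit
times $z^2-z_*$, for some $z_*\in\Z_p$, and $\ord f''(z)=\ord z$.

Consider the terms with $\ord z=j<r$, and put $h=\lceil(k-j)/2\rceil$. On
classes modulo $p^h$ the phase is linear modulo $q$. So only the $z$ with
$z^2\equiv z_*\bmod p^{k-h}$ contribute. Since $k-h>2j$, this determines
$j$, and confines $z$ to two classes modulo $p^{k-h-j}$. As $k-h-j\ge r+1$,
these terms contribute at most $2p^{k-r-1}$.

For the remaining terms put $z=p^ru$. Since $f'$ is even,
$$
f(z)\equiv f(0)+f'(0)p^ru+\tfrac16f'''(0)p^{3r}u^3\pmod q ,
$$
and $f'''(0)$ is a unit. The sum over $u$ vanishes unless
$p^{2r}\mid f'(0)$. In that case it is $p^{k-r-1}$ times a cubic sum modulo
$p$, which is at most $2\sqrt p$ by Weil's bound.
\end{proof}

Substituting the definition of $f_{i,\chi}$ reduces \eqref{off} to the
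following estimate, with $d=|i-j|$.

\begin{lem}\label{expsum2}
Let $\chi,\chi'$ be characters of $\Z_p^\times$ of conductor $p^k$, $k\ge1$.
For units $r_1,r_2$ and $d\ge1$,
$$
\int_{\Z_p^\times}\chi(r_1+p^dz)\,\overline{\chi'(z)}\,e_p(r_2z/p^k)\,dz
\ll p^{-k/2}.
$$
\end{lem}
\begin{proof}
For $k=1$ this is a Gauss sum. For $k\ge2$ let $l=\lfloor k/2\rfloor$. For
$u\in p^{k-l}\Z_p$ we have $\chi(1+u)=e_p(\gamma u/p^k)$ and
$\chi'(1+u)=e_p(\gamma'u/p^k)$, with units $\gamma,\gamma'$. Integrating
over classes modulo $p^{k-l}$ leaves only the $z$ with
$$
r_2+\frac{p^d\gamma}{r_1+p^dz}-\frac{\gamma'}z\equiv0\pmod{p^l}.
$$
By Hensel's lemma these form one class $z_0+p^l\Z_p$, so the integral is at
most $p^{-l}$. This suffices if $k$ is even or $p\le3$.

Otherwise $k=2l+1$ and $p\ge5$. On $z_0+p^l\Z_p$ the phase is a quadratic
polynomial in $z-z_0$ modulo $p^k$. Its leading coefficient is congruent to
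$\gamma'/2z_0^2$ modulo $p$, and so is a unit. The resulting Gauss sum
modulo $p$ gives the extra factor $p^{-1/2}$.
\end{proof}

\end{document}
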